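\documentclass[12pt]{article}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\jb}{\jmath_\partial^*}
\newcommand{\At}{A_{\mathrm t}}
\newcommand{\et}{e_{\mathrm t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\title{Moving boundaries and the integrability of the Hamiltonian dynamics of the Husain-Kucha\v{r}-Pontryagin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Husain-Kucha\v{r}-Pontryagin action couples the Husain-Kucha\v{r} model in a four-manifold to three-dimensional gravity on its boundary. Its Hamiltonian formulation is known for generic couplings and a shift tangent to the boundary, and this tangency has been claimed to follow from the constraints. We show that it does not, and treat all couplings and all shifts. Whenever there are bulk equations and the model has solutions, the constraint algorithm never stops. Its limit is the closure of the set of smooth data that can be evolved, and is strictly larger than that set. We characterize these data exactly by a family of inequalities for the square of the normal shift. For generic couplings we also prove uniqueness, determine which non-degenerate solutions of three-dimensional gravity occur at the boundary, and classify the orbits of the flat sector.
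\end{abstract}

\tableofcontents

\section{Introduction and preliminary remarks}

This paper deals with the Hamiltonian dynamics of the Husain-Kucha\v{r}-Pontryagin model on a manifold with boundary. The model was introduced by Barbero, D\'iaz, Margalef-Bentabol and Villase\~nor \cite{HKP}. Its bulk equations are those of Husain and Kucha\v{r} \cite{HK}, whose theory shares the Ashtekar phase space with general relativity. For generic couplings its boundary equations are those of Euclidean Mielke-Baekler gravity \cite{MB}. It is therefore a good place to learn how a gravitational theory on a boundary coexists with local degrees of freedom in the bulk.

The Hamiltonian analysis in \cite{HKP} assumes generic couplings and a shift vector $\rho$ tangent to the boundary. That paper notes that the constraints have other sectors, and it leaves open both these sectors and the integrability of the Hamiltonian vector fields. Barbero, Basquens, Varo and Villase\~nor \cite{3R} later obtained the constraints and the Hamiltonian vector fields by three methods: the Gotay-Nester-Hinds (GNH) algorithm \cite{GNH}, its tangent bundle version, and a direct splitting of the field equations. They checked consistency for generic couplings and tangent shift, and argued \cite[Remark 1]{3R} that the constraints force $\rho$ to be tangent.

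Three observations show that more is needed.
\begin{itemize}
\item[i)] Tangency is not forced. We give an elementary counterexample in section \ref{sec_basic}.
\item[ii)] The triad induced on the spacetime boundary is degenerate exactly where $\rho$ is tangent. Every non-degenerate solution of the boundary gravity thus lies outside the sector studied so far.
\item[iii)] Outside that sector the tangency conditions do not decide which data can be evolved, even when they are imposed to all orders.
\end{itemize}

Our purpose is to complete the analysis for all couplings and all shifts. The main result, Theorem \ref{thm_int}, can be described as follows. Let $\Theta$ be the 2-form whose pullback gives the boundary equations, and let $N$ be the normal component of $\rho$. For a point $y$ of the spatial boundary, let $\delta(y)$ be the depth below $y$ to which $\Theta$ vanishes. Let $\ell(y)$ be the distance from $y$ to the boundary points where the Taylor series of $\Theta$ is not zero. When there are bulk equations, data satisfying the bulk and boundary constraints can be evolved in both time directions if and only if
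\begin{equation}\label{main}
N^2\leq M_k\,\delta\,\ell^{\,k}\qquad\text{for every }k\geq0,
\end{equation}
with some constants $M_k$. The constraint algorithm only detects that $N=0$ where $\ell=0$.

Some features of this picture have precedents. Infinite chains of boundary constraints occur in linear theories \cite{SS,BPV,BDMV,MCS}. Constraints that factorize, and so split phase space into sectors, occur in parametrized theories \cite{PS,PEM}. Cartan geometry has been combined with the GNH method for a related model on closed slices \cite{Carroll}. We use the flat connection description of three-dimensional gravity \cite{Witten,CCGKM}, and Theorem \ref{thm_flat} is an application of the Gromov-Phillips theorem \cite{Gromov,Phillips}. The square in \eqref{main} has the same origin as in Glaeser's inequality for non-negative functions \cite{Glaeser}, and the cutoff arguments in the appendix follow Whitney \cite{Whitney}.

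Our conventions are the following. Spacetime is $M=I\times\Sigma$, where $I$ is an interval and $\Sigma$ is a compact, connected, oriented 3-manifold with $\partial\Sigma\neq\emptyset$. All fields are $C^\infty$ up to the boundary, and $\jb$ denotes the pullback to $\partial\Sigma$ or to $I\times\partial\Sigma$. For $\mathbb{R}^3$-valued forms we write $[a,b]^i=\varepsilon^i{}_{jk}a^j\wedge b^k$, so that $D=\rd+[A,\cdot\,]$ and $F=\rd A+\frac12[A,A]$. Spacetime fields are set in boldface. We fix a collar $[-1,0]\times\partial\Sigma$ with coordinates $(r,y)$ and boundary $r=0$, and an auxiliary metric on $\partial\Sigma$. Attaching $(0,\eta)\times\partial\Sigma$ to $\Sigma$ gives an open manifold $X$; the number $\eta>0$ is reduced when necessary.

\section{Some basic facts about the model}\label{sec_basic}

The action is
\begin{align*}
S=\int_M\Big(&\alpha_1[\bm e,\bm e]_i\wedge\bm F^i+\alpha_2\bm{De}_i\wedge\bm{De}^i+\alpha_3\bm F_i\wedge\bm F^i\\
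&+\alpha_4\bm{De}_i\wedge[\bm e,\bm e]^i+\alpha_5\bm F_i\wedge\bm{De}^i\Big),
\end{align*}
where $\bm e$ is required to pull back to a coframe on every slice $\{t\}\times\Sigma$. Its field equations are \cite{HKP,3R}
\begin{equation}\label{eom}
(\alpha_1-\alpha_2)[\bm e,\bm F]=0,\qquad(\alpha_1-\alpha_2)[\bm e,\bm{De}]=0,\qquad\jb\bm\Theta=0,
\end{equation}
where, in any dimension,
\[
\Theta:=\mathsf m\begin{pmatrix}F\\ De\end{pmatrix}+\mathsf v\,[e,e],\qquad
\mathsf m:=\begin{pmatrix}2\alpha_3&\alpha_5\\ \alpha_5&2\alpha_2\end{pmatrix},\qquad
\mathsf v:=\begin{pmatrix}\alpha_1\\ \alpha_4\end{pmatrix}.
\]

If $\mathsf v$ is not in the image of $\mathsf m$, a combination of the boundary equations reads $\jb[\bm e,\bm e]=0$. This is impossible for a coframe, so there are no solutions. If $\mathsf m=0$ and $\mathsf v=0$ the action vanishes. The remaining couplings are of three types.
\begin{itemize}
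\item[I.] $\det\mathsf m\neq0$ (the generic case). With $(\alpha,\beta)^{T}:=-\mathsf m^{-1}\mathsf v$, the form $\Theta$ is the image under $\mathsf m$ of $(F-\alpha[e,e],\,De-\beta[e,e])$. These are the two components of the curvature $\cF$ of the connection $\cA:=A+\vartheta e$, which takes values in the Lie algebra
\[
\mathfrak g:=\mathfrak{so}(3)\otimes\mathbb{R}[\vartheta]/(\vartheta^2+2\beta\vartheta+2\alpha).
\]
\item[II.] $\det\mathsf m=0$ and $\alpha_3\neq0$. Then $\Theta$ is a constant non-zero vector times $F_B+c[e,e]$. Here $F_B$ is the curvature of $B:=A+\nu e$, with $\nu:=\alpha_5/(2\alpha_3)$, and $c:=(\alpha_1-\alpha_2)/(2\alpha_3)$.
\item[III.] $\alpha_1=\alpha_3=\alpha_5=0$ and $\alpha_2\neq0$. Then $\Theta$ is a constant non-zero vector times $De-\beta[e,e]$, with $\beta:=-\alpha_4/(2\alpha_2)$.
\end{itemize}

Write $\bm e=\et\,\rd t+e$ and $\bm A=\At\,\rd t+A$. The configuration space $Q$ consists of the points $q=(\At,A,\et,e)$ with $e$ a coframe, and carries the $C^\infty$ topology.

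The case $\alpha_1=\alpha_2$ is quickly settled. There are no bulk equations, and the boundary equations say that $\jb\bm\cA$ (type I) or $\jb\bm B$ (type II) is flat. Every $q$ with $\jb\Theta=0$ can be evolved for a short time. In type I, keep $\cA_{\mathrm t}$ fixed and solve the linear ordinary differential equation $\partial_t\cA=\rd\cA_{\mathrm t}+[\cA,\cA_{\mathrm t}]$, which generates gauge transformations and so preserves flatness. In type II, do the same with $B$ while keeping $e$ and $\et$ fixed. \emph{From now on we assume that $\alpha_1\neq\alpha_2$ and that the couplings are of type I, II or III.}

We now recall the equations on which the three methods of \cite{3R} agree. Define
\[
\imath_\rho e:=\et,\qquad\lambda:=\At-\imath_\rho A,\qquad u:=\partial_t-\rho,\qquad N:=\rho(r)|_{\partial\Sigma},
\]
so that $u$ spans the kernel of $\bm e$. Pulling the bulk equations back to a slice gives the constraints
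\begin{equation}\label{bulk}
[e,F]=0,\qquad[e,De]=0.
\end{equation}
By Lemma \ref{lem_alg} of the appendix, their contractions with $u$ are equivalent to $\imath_u\bm F=\imath_u\bm{De}=0$. These are the equations $\partial_tA=Z_A$ and $\partial_te=Z_e$, with
\begin{equation}\label{Z}
\begin{aligned}
Z_A&=D\At+\imath_\rho F=\pounds_\rho A+D\lambda,\\
Z_e&=D\et-[\At,e]+\imath_\rho De=\pounds_\rho e-[\lambda,e].
\end{aligned}
\end{equation}
The components of the Hamiltonian vector field $\mathbb Z$ along $\At$ and $\et$ are not fixed by these equations.

Since $\imath_u\bm\Theta=0$, the boundary equations amount to $\jb\Theta=0$ and $\jb\imath_\rho\Theta=0$. The first one means that $\Theta=\rd r\wedge\theta$ at the points of $\partial\Sigma$, for some 1-form $\theta$. The second one then reads $N\jb\theta=0$. Hence the boundary equations are equivalent to
\begin{equation}\label{bdry}
\jb\Theta=0,\qquad N\,\Theta|_{\partial\Sigma}=0,
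\end{equation}
where $\Theta|_{\partial\Sigma}$ includes all the components of $\Theta$. We call $(e,A)$, or $q$, \emph{admissible} if \eqref{bulk} and $\jb\Theta=0$ hold.

The second condition in \eqref{bdry} does not imply $N=0$. Take $\alpha_2=\alpha_3=1$ and $\alpha_1=\alpha_4=\alpha_5=0$, let $\Sigma$ be the unit ball, and put
\[
\bm A=0,\qquad\bm e^i=\rd\big(\exp(t)\,x^i\big).
\]
All the equations \eqref{eom} hold, and $\rho=x^i\partial_i$ is everywhere transverse to $\partial\Sigma$. The argument in \cite[Remark 1]{3R} assumes that $\theta\neq0$, which does not follow from the non-degeneracy of $e$. Notice also that $\jb\bm e$ is non-degenerate at a point if and only if $u$ is transverse to the boundary there, that is, if and only if $N\neq0$.

\section{The Hamiltonian dynamics in all the sectors}

With an admissible pair we associate the sets
\[
E:=\overline{\{y\in\partial\Sigma:\ \partial_r^k\Theta(0,y)\neq0\text{ for some }k\geq0\}},\qquad U:=\partial\Sigma\setminus E,
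\]
and the functions
\begin{align*}
\ell(y)&:=\min\{1,\operatorname{dist}(y,E)\},\\
\delta(y)&:=\sup\{\sigma\in[0,1]:\ \Theta(r,y)=0\text{ for }-\sigma<r<0\},
\end{align*}
with $\ell=1$ if $E=\emptyset$. All the derivatives of $\Theta$ vanish on $\{0\}\times\overline U$. The set $E$ is the closure of an open set, so a smooth function $f$ that vanishes on $E$ does so to infinite order. By Taylor's theorem it satisfies
\begin{equation}\label{flatbound}
|f|\leq M_k\,\ell^{\,k}\qquad\text{for every }k.
\end{equation}
Here and below the constants $M_k$ may change from line to line.

\subsection{The constraint algorithm}

Let $\cC_0\subset Q$ be defined by \eqref{bulk} and \eqref{bdry}. As in \cite{3R}, tangency means that $\mathbb Z$ annihilates the constraint functions. Thus $\cC_{k+1}$ consists of the points of $\cC_k$ at which the free components of $\mathbb Z$ can be chosen so that $\mathbb Z$ annihilates the constraints defining $\cC_k$.

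\begin{theorem}\label{thm_chain}
The set $\cC_k$ consists of the admissible $q$ such that
\begin{equation}\label{chain}
N\,\partial_r^j\Theta|_{\partial\Sigma}=0,\qquad j=0,\dots,k.
\end{equation}
All the inclusions $\cC_{k+1}\subset\cC_k$ are strict, and $\cC_\infty:=\bigcap_k\cC_k$ consists of the admissible $q$ with $N=0$ on $E$.
\end{theorem}

\begin{proof}
By \eqref{Z}, $\mathbb Z$ acts on any covariant expression in $e$ and $A$ as $\pounds_\rho-[\lambda,\cdot\,]$. In particular it preserves \eqref{bulk}, and
\[
\mathbb Z(\Theta)=\pounds_\rho\Theta-[\lambda,\Theta]=D\imath_\rho\Theta+\imath_\rho D\Theta-[\At,\Theta].
\]
The Bianchi identities show that $D\Theta$ is a linear combination of $[e,F]$ and $[e,De]$. Hence $\jb\mathbb Z(\Theta)=0$ on $\cC_0$, and only the conditions \eqref{chain} can produce new constraints.

Assume the statement for $k$, and take $q\in\cC_k$. At the boundary,
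\[
\mathbb Z(N\partial_r^j\Theta)=\mathbb Z(N)\,\partial_r^j\Theta+N\,\partial_r^j\big(\pounds_\rho\Theta-[\lambda,\Theta]\big).
\]
Over the open set $\{N\neq0\}$ we have $\Theta=O(r^{k+1})$. There the right hand side is zero for $j<k$ and equals $N^2\partial_r^{k+1}\Theta$ for $j=k$, whatever the value of $\mathbb Z(N)$. So \eqref{chain} with $j=k+1$ is necessary. It is also sufficient: the freedom in the $\et$ component of $\mathbb Z$ allows us to take $\mathbb Z(N)=0$, and then the expression also vanishes where $N=0$.

Lemma \ref{lem_ex}(i), with $N=1$, gives a point of $\cC_k\setminus\cC_{k+1}$. The description of $\cC_\infty$ follows from the continuity of $N$.
\end{proof}

\subsection{Integrability of the Hamiltonian vector fields}

We now decide which data lie on an actual solution. The main steps are:
\begin{itemize}
\item Straighten the vector field $u$. The fields become static, and the boundary becomes a moving graph $r=h(t,y)$.
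\item Show that this graph can only sweep points where $\Theta=0$, and translate this into inequalities for $N=\partial_th|_{t=0}$.
\item Conversely, construct $h$ from these inequalities and extend the data to the region that it sweeps.
\end{itemize}

\begin{theorem}\label{thm_int}
Let $q$ be admissible, and let $N_-:=\max\{-N,0\}$.
\begin{itemize}
\item[(a)] There is a solution on $[0,T]\times\Sigma$ with initial value $q$, for some $T>0$, if and only if $N=0$ on $E$ and there are constants $M_k$ with $N_-^2\leq M_k\,\delta\,\ell^{\,k}$ for every $k\geq0$.
\item[(b)] There is a solution on $[-T,T]\times\Sigma$ with value $q$ at $t=0$, for some $T>0$, if and only if \eqref{main} holds.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Necessity.} Take a solution on $[0,T]\times\Sigma$, and extend $\rho$ to a compactly supported, time dependent vector field on $X$. Let $\varphi_t$ be the inverse of the flow of $-\rho$ from time $0$ to time $t$. The diffeomorphism $(t,x)\mapsto(t,\varphi_t(x))$ sends $u$ to $\partial_t$. After reducing $T$, it sends $M$ to a region $W$ given in the collar by $r\leq h(t,y)$, where $h$ is smooth and
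\[
|h|<1,\qquad h(0,\cdot)=0,\qquad\partial_th(0,\cdot)=N.
\]
Let $s:=|\Theta|^2$, computed on each slice with the metric $e_i\otimes e^i$. By \eqref{Z} we have $u(s)=0$. Regarded as a function on $W$, $s$ is therefore constant along every $t$-segment contained in $W$. By \eqref{bdry}, it vanishes at the boundary points where $\partial_th\neq0$.

Fix $(t_0,y)$, and let $r$ be a regular value of $h(\cdot,y)$ lying strictly between $0$ and $h(t_0,y)$. If $r<0$, let $t_1$ be the first time at which $h(t_1,y)=r$. The segment over $[0,t_1]$ lies in $W$, so $s(0,r,y)=s(t_1,r,y)=0$. If $r>0$, take instead the last such time before $t_0$, which gives $s(t_0,r,y)=0$. Regular values are dense by Sard's theorem, so
\begin{align}
h(t_0,y)<0\quad&\Longrightarrow\quad s(0,r,y)=0\ \text{ for }h(t_0,y)\leq r\leq0,\label{in}\\
h(t_0,y)>0\quad&\Longrightarrow\quad s(t_0,r,y)=0\ \text{ for }0\leq r\leq h(t_0,y).\label{out}
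\end{align}
From \eqref{in} we get $h\geq-\delta$.

Suppose now that $\partial_r^k\Theta(0,y)\neq0$ at $t=0$ for some $k$. Then $\delta(y)=0$, so $h(\cdot,y)\geq0$, and hence $s(t,r,y)=s(0,r,y)$ for all $t$ and all $r\leq0$. This function of $r$ does not vanish to infinite order at $r=0$. By \eqref{out}, $h(\cdot,y)$ cannot be positive. By continuity we conclude that
\begin{equation}\label{hcond}
h\geq-\delta,\qquad h=0\ \text{ on }E.
\end{equation}

Write $h=tN+t^2b(t,y)$ with $b$ smooth. Both $N$ and $b$ vanish on $E$, so they obey \eqref{flatbound}, uniformly in $t$. Fix $k$ and choose $M_k>0$ so that $P:=M_k\ell^{\,k}$ bounds both $|b|$ and $|N|/(2T)$. At a point with $N_->0$, the time $t=N_-/(2P)$ lies in $[0,T]$, and
\[
-\delta\leq h\leq-tN_-+t^2P=-\frac{N_-^2}{4P}.
\]
Hence $N_-^2\leq4M_k\delta\ell^{\,k}$, as required in (a). Reversing time changes the sign of $N$, and this gives the necessity in (b).

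\emph{Sufficiency.} In case (a), put $\mu:=N_-^2/(4\delta)$ where $N_->0$, and $\mu:=0$ elsewhere. Lemma \ref{lem_maj} gives a smooth function $b\geq\mu$ on $\partial\Sigma$ that vanishes on $E$. Then
\[
h(t,y):=tN(y)+t^2b(y)
\]
satisfies \eqref{hcond} for $t\geq0$. Indeed, $h\geq0$ where $N\geq0$, and $h\geq-N_-^2/(4b)\geq-\delta$ where $N<0$. In case (b), condition \eqref{main} implies $N=0$ on $E$, and using $N^2$ instead of $N_-^2$ gives \eqref{hcond} for all $t$.

Fix a cutoff $\chi(r)$ with $0\leq\chi'\leq2$, equal to $0$ near $r=-1$ and to $1$ on $[-\frac14,0]$. For a function $f$ on $\partial\Sigma$ with $-\frac12<f<\eta$, define an embedding $\Psi_f:\Sigma\to X$ as the identity off the collar and by
\[
\Psi_f(r,y):=\big(r+\chi(r)f(y),\,y\big)
\]
on it. Let $\xi_t$ be the flow of $\rho-\chi N\partial_r$, which is tangent to $\partial\Sigma$. For small $|t|$, put $\varphi(t,x):=\Psi_{h(t,\cdot)}(\xi_t(x))$.

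By Lemma \ref{lem_ext}, the pair $(e,A)$ has a smooth extension $(\hat e,\hat A)$ to $X$ that satisfies \eqref{bulk} and $\hat\Theta=0$ on $[0,\eta)\times U$. Define $(\bm e,\bm A)$ by applying to $\varphi^*(\hat e,\hat A)$ the $SO(3)$ gauge transformation $\exp(t\lambda)$. Since $\varphi(0,\cdot)=\mathrm{id}$ and $\partial_t\varphi|_{t=0}=\rho$, these fields take the value $q$ at $t=0$. They give a coframe on every slice.

The bulk equations hold because the image of $\varphi$ lies in $\Sigma\cup([0,\eta)\times U)$, where $(\hat e,\hat A)$ satisfies \eqref{bulk}. For the boundary equations it suffices to see that the map $(t,y)\mapsto(h(t,y),y)$ pulls $\hat\Theta$ back to zero. If $y\in U$, the form $\hat\Theta$ vanishes at the image point, because $-\delta\leq h<\eta$. Over the interior of $E$ we have $h=0$, and the pullback is $\jb\Theta=0$. The union of these two sets is dense in $\partial\Sigma$, so the pullback vanishes everywhere.
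\end{proof}

Let $\cC_{\mathrm{int}}$ be the set of data described in part (b). The next result measures how much the algorithm misses.

\begin{theorem}\label{thm_closure}
The set $\cC_\infty$ is the closure of $\cC_{\mathrm{int}}$ in $Q$, and $\cC_{\mathrm{int}}\neq\cC_\infty$. Through every point of $\cC_\infty$ there is a smooth curve that solves the field equations to all orders in $t$. No conditions imposed point by point on the infinite jet of $q$ can characterize $\cC_{\mathrm{int}}$.
\end{theorem}

\begin{proof}
The set $\cC_\infty$ is closed, and it contains $\cC_{\mathrm{int}}$ by Theorem \ref{thm_int}. Let $q\in\cC_\infty$. By \eqref{flatbound} and Lemma \ref{lem_maj}, there is a smooth $b\geq|N|$ vanishing on $E$. Keep $\rho$ and $\At$ fixed, and replace $(e,A)$ by $\Psi_{\epsilon b}^*(\hat e,\hat A)$. As in the previous proof, the new pair is admissible for small $\epsilon>0$. It tends to $(e,A)$ as $\epsilon\to0$. Its form $\Theta$ vanishes for $y\in U$ and $-\epsilon b(y)\leq r\leq0$. Hence its invariants satisfy $E_\epsilon\subset E$, $\ell_\epsilon\geq\ell$ and $\delta_\epsilon\geq\epsilon b$, and
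\[
N^2\leq b\,M_k\ell^{\,k}\leq\epsilon^{-1}M_k\,\delta_\epsilon\,\ell_\epsilon^{\,k}.
\]
So the new data lie in $\cC_{\mathrm{int}}$.

For the formal solution, repeat the previous construction with $h=tN$. The bulk equations hold exactly. The boundary equations hold exactly over the interior of $E$. Over $U$ they hold to all orders in $t$, because $\hat\Theta$ vanishes to infinite order on $\{0\}\times U$. By continuity they hold to all orders everywhere.

Finally, take the pair of Lemma \ref{lem_ex}(ii) with $\delta_0=0$, together with a shift such that $N=-1$. This datum lies in $\cC_\infty$, but it cannot be evolved forward in time because $\delta=0$. At any interior point, its jet is that of the integrable datum obtained by cutting $\rho$ off near the boundary. At any boundary point, its jet is that of a datum with $\Theta=0$ on the collar, which is also integrable.
\end{proof}

It is not even enough that $\Theta$ vanish near each point where $N\neq0$. Let $p$ be a smooth function on $\partial\Sigma$ with $|p|\leq\frac12$, having a zero in the closure of $\{p\neq0\}$. Lemma \ref{lem_ex}(ii) gives a pair with $E=\emptyset$ and $\delta=p^4$. With $N=p^2$ the data lie in $\cC_{\mathrm{int}}$, whereas with $N=p$ they do not.

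\subsection{Uniqueness and the freedom in the multipliers}

Where $N>0$ the flow lines of $u$ enter spacetime through the boundary. It is therefore not obvious that the initial data and the multipliers $\At,\et$ determine the solution.

\begin{theorem}\label{thm_uniq}
\begin{itemize}
\item[(a)] Let $(e,A)$ be admissible, with $\Theta=0$ near $\partial\Sigma$. For any smooth $\At(t,x)$ and $\et(t,x)$ there is, for small $|t|$, a solution with these multipliers and this initial pair.
\item[(b)] Two solutions on $[0,T]\times\Sigma$ with the same initial pair and the same multipliers coincide if the couplings are of type I. For the other types they coincide if $N\leq0$ for one of them.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Here $U=\partial\Sigma$, so the extension of Lemma \ref{lem_ext} satisfies \eqref{bulk} on $X$ and $\hat\Theta=0$ on a neighbourhood of $\partial\Sigma$ in $X$. The form $\varpi:=(g^{-1}\hat Ag+g^{-1}\rd g,\ g^{-1}\hat e)$ is a coframe on $X\times SO(3)$. Solve the ordinary differential equation
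\[
\varpi(\partial_t\Phi)=(\At,\et),\qquad\Phi(0,x)=(x,1),
\]
in which $x\in\Sigma$ is a parameter. For small $|t|$, the fields $\Phi^*\varpi$ are the required solution.

(b) Write $F^i=\mathsf f^{ij}[e,e]_j$ and $De^i=\mathsf t^{ij}[e,e]_j$, and let $\mathsf k:=(\mathsf f,\mathsf t)$. Then \eqref{Z} gives
\[
\partial_tA=D\At+2\mathsf f\,[\et,e],\qquad\partial_te=D\et-[\At,e]+2\mathsf t\,[\et,e],\qquad\partial_t\mathsf k=\rho(\mathsf k)-\lambda\cdot\mathsf k,
\]
where $\lambda$ acts as an infinitesimal rotation of both indices. For given multipliers, the right hand sides of the first two equations contain no derivatives of $e$, $A$ or $\mathsf k$. Moreover, $\rho$ and $\lambda$ are smooth pointwise functions of $(e,A)$. The differences $w:=(e-e',A-A')$ and $z:=\mathsf k-\mathsf k'$ between two solutions therefore satisfy
\[
|\partial_tw|+|\partial_tz-\rho(z)|\leq C\,(|w|+|z|)
\]
in any fixed metric. Integrating by parts,
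\[
\frac{\rd}{\rd t}\int_\Sigma\big(|w|^2+|z|^2\big)\leq C'\int_\Sigma\big(|w|^2+|z|^2\big)+\int_{\partial\Sigma}N|z|^2,
\]
with a suitable positive area element on $\partial\Sigma$. If $N\leq0$, Gronwall's inequality gives $w=0$.

For type I, the boundary equations imply the linear equation $\partial_t\jb\cA=\rd\cA_{\mathrm t}+[\jb\cA,\cA_{\mathrm t}]$ on $\partial\Sigma$. The two solutions thus induce the same triad on the spacetime boundary, so $N$ and $N'$ vanish at the same points. At the remaining points $\Theta=\Theta'=0$, which means that $\mathsf k=\mathsf k'=(\alpha\,\mathrm{Id},\beta\,\mathrm{Id})$. The boundary integral vanishes, and again $w=0$.
\end{proof}

\subsection{Three-dimensional gravity at the boundary}

In this subsection the couplings are of type I. We first show that the only obstruction to realizing a non-degenerate boundary solution is topological.

\begin{theorem}\label{thm_fill}
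Let $(\bar e,\bar A)$ solve the Mielke-Baekler equations $\cF=0$ on $[0,T]\times\partial\Sigma$, with $\bar e$ non-degenerate. It is the pullback of a solution on $[0,T]\times\Sigma$ if and only if there are a coframe $e$ on $\Sigma$ and a vector field $\rho$ transverse to $\partial\Sigma$ such that $\bar e=(\imath_\rho e)\,\rd t+\jb e$ at the points of $\{0\}\times\partial\Sigma$.
\end{theorem}

\begin{proof}
Necessity follows by restricting the solution to $t=0$. Conversely, let $\varsigma$ be the sign of $N$, which is locally constant, and put $h:=-\frac14+\varsigma t/(8T)$. The map $(t,y)\mapsto(h(t,y),y)$ identifies $[0,T]\times\partial\Sigma$ with a closed subcollar $K\subset\Sigma$. Use it to transport $(\bar e,\bar A)$ to $K$.

The transported coframe at the level $r=-\frac14$ has the same tangential components as $e$ at $r=0$. Its component along $\partial_r$ lies on the same side of their span, by the choice of $\varsigma$. Hence it is homotopic to $e|_K$ through coframes on $K$, and it extends to a smooth coframe $\hat e$ on $\Sigma$.

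Put $\hat A:=\Gamma(\hat e)+\beta\hat e$, with $\Gamma$ as in Lemma \ref{lem_alg}. By that lemma, $(\hat e,\hat A)$ satisfies \eqref{bulk}, and $\hat A=\bar A$ on $K$ because both connections have the same torsion. The pullback of $(\hat e,\hat A)$ by $(t,x)\mapsto\Psi_{h(t,\cdot)}(x)$ solves the bulk equations and induces $(\bar e,\bar A)$ on the boundary.
\end{proof}

Next we classify the orbits of the \emph{flat sector}, which consists of the pairs with $\Theta=0$ on all of $\Sigma$. We need the Gromov-Phillips theorem \cite{Gromov,Phillips}, a case of the $h$-principle for open invariant relations on manifolds without closed components \cite[chapter 7]{EM}, in the following form. \emph{Let $\mathfrak e$ be an $\mathbb{R}^3$-valued 1-form of rank three on a manifold $V$. Then $f\mapsto(f,f^*\mathfrak e)$ is a weak homotopy equivalence from the space of maps $f:\Sigma\to V$ for which $f^*\mathfrak e$ is a coframe to the space of pairs formed by a map $\Sigma\to V$ and a coframe on $\Sigma$.}

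\begin{theorem}\label{thm_flat}
Let $G$ be a connected Lie group with Lie algebra $\mathfrak g$, and let $(e,A)$ be in the flat sector. Some solution joins $(e,A)$ to $(e',A')$ if and only if $e'$ is homotopic to $e$ through coframes and $\cA'=g_1^{-1}\cA g_1+g_1^{-1}\rd g_1$ for a null-homotopic map $g_1:\Sigma\to G$.
\end{theorem}

\begin{proof}
Let $\mathsf{vol}$ be the volume form of $e$. Along any solution, \eqref{Z} and \eqref{bdry} give
\[
\frac{\rd}{\rd t}\int_\Sigma|\Theta|^2\,\mathsf{vol}=\int_{\partial\Sigma}|\Theta|^2\,\imath_\rho\mathsf{vol}=0.
\]
So $\Theta$ vanishes on every slice if it does so initially. Since $\imath_u\bm\Theta=0$, the connection $\bm\cA$ is then flat on $M$. Parallel transport along $\partial_t$ provides $g_1$, and the slices provide the homotopy of coframes.

Conversely, extend $\cA$ to a flat connection on $X$ by Lemma \ref{lem_ext}. On $V:=X\times G$, the form $\mathfrak a:=g^{-1}\cA g+g^{-1}\rd g$ is flat, and its $\vartheta$ component $\mathfrak e$ has rank three. The maps $f_0=(\mathrm{id},1)$ and $f_1=(\mathrm{id},g_1)$ pull $\mathfrak a$ back to $\cA$ and $\cA'$. By hypothesis, the pairs $(f_0,e)$ and $(f_1,e')$ are homotopic. The Gromov-Phillips theorem gives a path $f_t$ from $f_0$ to $f_1$ along which $f_t^*\mathfrak e$ is a coframe. This condition is open, so the path can be taken to be a smooth map $f:[0,1]\times\Sigma\to V$. The connection $f^*\mathfrak a$ is flat, and hence it solves all the equations \eqref{eom}.
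\end{proof}

\noindent\textbf{Remark 1.} The tangency claim of \cite{3R} is correct, for all three types of couplings, when $E=\partial\Sigma$ at some time. In that case \eqref{hcond} gives $h=0$, and hence $N=0$, for nearby times. On any closed interval with $N=0$ the evolution consists of diffeomorphisms of $\Sigma$ and rotations, which preserve the condition $E=\partial\Sigma$. It follows that $N=0$ at all times.

\medskip

\noindent\textbf{Remark 2.} Imposing $N=0$ by hand changes the physical content of the model. With this restriction the intrinsic geometry of $\partial\Sigma$ is conserved, so it labels an infinite-dimensional family of orbits even in the flat sector. Without it, Theorem \ref{thm_flat} shows that those orbits are labelled by the holonomy of $\cA$ and by discrete homotopy data. For gravity on a closed spatial surface, by contrast, non-degeneracy is known to affect the correspondence with flat connections \cite{Matschull}.

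\medskip

\noindent\textbf{Remark 3.} The restriction $N\leq0$ in Theorem \ref{thm_uniq}(b) cannot be dropped for all degenerate couplings. In type III, take a coframe whose metric is flat on the collar, with $A=\Gamma(e)+\beta e$. Extend it first to a flat coframe $\hat e$ on $r>0$, and then to $\exp(\exp(-1/r))\,\hat e$, using the connection $\Gamma+\beta e$ of each coframe. For multipliers with $N>0$, the proof of Theorem \ref{thm_uniq}(a) gives two solutions with the same data and multipliers. For small $t>0$, the spatial metric is flat near the boundary in one of them and curved in the other.

\section{Conclusions and comments}

We have determined, for every value of the five couplings, which smooth data of the Husain-Kucha\v{r}-Pontryagin model can be evolved. When there are bulk equations, the evolution moves the boundary through a static geometry, and it can only do so where the boundary equations hold in a three-dimensional region. The tangent sector of \cite{HKP,3R} is the case in which the boundary does not move. Non-degenerate three-dimensional gravity occurs exactly where it does move.

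The example also shows a limitation shared by the three methods of \cite{3R}. Tangency conditions test the field equations order by order in time. Here they yield the closure of the set of integrable data, and no further local constraint can remove the difference. The missing information is the set of inequalities \eqref{main}.

Our results concern smooth fields and the group $SO(3)$. We have not studied fields of finite regularity. Nor have we classified the orbits in the intermediate situation in which $\Theta$ vanishes near part of the boundary but not on all of $\Sigma$.

\appendix
\section{Some useful mathematical results}

\begin{lemma}\label{lem_alg}
Let $e$ be a coframe on a 3-manifold.
\begin{itemize}
\item[(i)] The map $S\mapsto[e,S]$ is an isomorphism from $\mathbb{R}^3$-valued 1-forms to $\mathbb{R}^3$-valued 2-forms. In particular, a connection is determined by its torsion, and there is a unique $\Gamma(e)$ with $\rd e+[\Gamma,e]=0$.
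\item[(ii)] The 2-form $W^i=w^{ij}[e,e]_j$ satisfies $[e,W]=0$ if and only if $w$ is symmetric.
\item[(iii)] The constraints \eqref{bulk} are invariant under $A\mapsto A+ae$ for constant $a$, and they hold for $A=\Gamma(e)+ae$.
\end{itemize}
\end{lemma}

\begin{proof}
For $S^i=S^{ij}e_j$ we have $[e,S]^i=\frac12(\operatorname{tr}S\,\delta^{ij}-S^{ji})[e,e]_j$, and this determines $S$. Also, $[e,W]_i=2\varepsilon_{ijk}w^{kj}e^1\wedge e^2\wedge e^3$. This proves (i) and (ii), which are standard \cite{HKP}. The shift in (iii) changes $De$ by $a[e,e]$ and $F$ by $aDe+\frac12a^2[e,e]$, while $[e,[e,e]]=0$. For $A=\Gamma$ the constraints follow from $De=0$ and $0=DDe=[F,e]$.
\end{proof}

The next two lemmas use standard cutoffs. Given a closed set $Y\subset\partial\Sigma$, mollification gives smooth functions $0\leq\chi_j^Y\leq1$, for $j\geq1$, with $|\nabla^n\chi_j^Y|\leq C_n2^{jn}$. They are equal to $1$ where $\operatorname{dist}(y,Y)\geq2^{-j}$ and to $0$ where $\operatorname{dist}(y,Y)\leq2^{-j-1}$.

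\begin{lemma}\label{lem_maj}
Let $\mu$ be a function on $\partial\Sigma$ with $0\leq\mu\leq M_k\ell^{\,k}$ for every $k\geq0$. There is a smooth $b\geq\mu$ that vanishes on $E$.
\end{lemma}

\begin{proof}
If $E=\emptyset$, take a constant. Otherwise let $\mu_j$ be the supremum of $\mu$ over $\{\ell\leq2^{1-j}\}$. Since $\mu_j=O(2^{-jk})$ for every $k$, the series $b:=\sum_{j\geq1}\mu_j\chi_j^E$ converges in $C^\infty$. It vanishes on $E$. Where $2^{-j}\leq\ell\leq2^{1-j}$ we have $b\geq\mu_j\geq\mu$.
\end{proof}

\begin{lemma}\label{lem_ext}
For small $\eta$, every admissible pair has a smooth extension $(\hat e,\hat A)$ to $X$, with $\hat e$ a coframe, such that \eqref{bulk} and $\hat\Theta=0$ hold on $[0,\eta)\times U$.
\end{lemma}

\begin{proof}
Take any smooth extension $(\tilde e,\tilde A)$. If $U=\emptyset$ we are done. Otherwise, $\tilde\Theta$ vanishes to infinite order on $L:=\{0\}\times\overline U$. We first construct, near $L$, a pair $(e',A')$ that satisfies \eqref{bulk} and $\Theta'=0$ and agrees with $(\tilde e,\tilde A)$ to infinite order on $L$.

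\emph{Type I.} Write $\tilde\cA=\cA_r\,\rd r+\tilde\cA_\parallel$. Put $\cA':=\cA_r\,\rd r+\cA'_\parallel$, where
\[
\partial_r\cA'_\parallel=\rd_\parallel\cA_r+[\cA'_\parallel,\cA_r],\qquad\cA'_\parallel|_{r=0}=\jb\cA.
\]
This equation says that $\imath_{\partial_r}\cF'=0$, and the Bianchi identity then gives $\partial_r\cF'=-[\cA_r,\cF']$. Since $\jb\cF=0$, the connection $\cA'$ is flat. In particular $F'$ and $D'e'$ are multiples of $[e',e']$, so \eqref{bulk} holds. The difference $v:=\cA'-\tilde\cA$ vanishes at $r=0$ and satisfies $\partial_rv=[v,\cA_r]-\imath_{\partial_r}\tilde\cF$. By induction all its $r$-derivatives vanish on $\{0\}\times U$, so it vanishes to infinite order on $L$.

\emph{Type II.} Here $c\neq0$. Keep $B:=\tilde A+\nu\tilde e$. By Lemma \ref{lem_alg}(i), the pointwise map $e\mapsto[e,e]$ is a local diffeomorphism on coframes. Near $L$ we can therefore solve
\[
c[e',e']=-F_B=c[\tilde e,\tilde e]-\big(F_B+c[\tilde e,\tilde e]\big)
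\]
for $e'$ close to $\tilde e$. The last bracket vanishes to infinite order on $L$, and hence so does $e'-\tilde e$. Clearly $[e',F_B]=0$, and the Bianchi identity for $B$ gives $[e',D_Be']=0$. By Lemma \ref{lem_alg}(iii), the pair $(e',B-\nu e')$ has the required properties.

\emph{Type III.} Put $e':=\tilde e$ and $A':=\Gamma(\tilde e)+\beta\tilde e$. Then $\tilde\Theta$ is a constant non-zero vector times $[\tilde e,\tilde A-A']$, and Lemma \ref{lem_alg} applies.

It remains to glue. Let $v:=(e',A')-(\tilde e,\tilde A)$. Take a dyadic partition of unity $\pi_j(r)$ for small $r>0$, with $\pi_j$ supported in $[2^{-j-1},2^{1-j}]$ and $|\pi_j^{(n)}|\leq C_n2^{jn}$. Put
\[
\zeta(r,y):=\sum_j\pi_j(r)\big(1-\chi_j^{\overline U}(y)\big).
\]
This function equals $1$ over $\overline U$, is supported in $\operatorname{dist}(y,\overline U)\leq2r$, and has $n$-th derivatives of size $O(r^{-n})$. On its support, every derivative of $v$ is $O(r^k)$ for all $k$. Hence $\zeta v$, extended by zero to $r\leq0$, is smooth. For small $\eta$, the pair $(\hat e,\hat A):=(\tilde e,\tilde A)+\zeta v$ is the required extension.
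\end{proof}

\begin{lemma}\label{lem_ex}
There is an admissible pair $(e_0,A_0)$ with $\Theta=0$ on the collar. Moreover:
\begin{itemize}
\item[(i)] For every $k\geq0$, there is an admissible pair whose form $\Theta$ vanishes exactly to order $k+1$ in $r$ at every boundary point.
\item[(ii)] For every smooth $\delta_0:\partial\Sigma\to[0,\frac18]$, there is an admissible pair with $E=\emptyset$ and $\delta=\delta_0$ that agrees with $(e_0,A_0)$ to infinite order on $\partial\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\kappa:=\beta^2-2\alpha$ in type I, $\kappa:=2c$ in type II and $\kappa:=0$ in type III. A closed orientable surface embeds in a ball of the space form of curvature $\kappa$. Using a tubular neighbourhood, we obtain a metric $\gamma_0$ on $\Sigma$ with constant curvature $\kappa$ on the collar. Since $\Sigma$ is parallelizable, $\gamma_0$ has a global orthonormal coframe $e_0$. Let $\sigma:=r+\delta_0(y)$ and $w:=\chi(r)\psi(\sigma)$, for a smooth function $\psi$ to be chosen.

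In types I and II, take $e=\exp(w)\,e_0$, with $A=\Gamma(e)+\beta e$ and $A=\Gamma(e)-\nu e$ respectively. The constraints \eqref{bulk} hold by Lemma \ref{lem_alg}. The form $\Theta$ is a constant non-zero vector times $F_\Gamma+\frac\kappa2[e,e]$. In three dimensions this is an invertible pointwise linear function of $\mathrm{Ric}-2\kappa\gamma$, where $\gamma=e_i\otimes e^i$. For $r\geq-\frac14$, the conformal transformation law of the Ricci tensor gives
\[
\mathrm{Ric}-2\kappa\gamma=-\psi''(\sigma)\big(\rd\sigma\otimes\rd\sigma+|\rd\sigma|^2\gamma_0\big)+O(|\psi|+|\psi'|).
\]

In type III, take $e=e_0$ and $A=\Gamma+\beta e+S$, where $S^i:=D_\Gamma(\nabla^iw)$. The matrix of $S$ is the Hessian of $w$, which is symmetric, and $D_\Gamma S=0$ because the collar is flat. The matrices of $[e,S]$ and $[S,S]$ in the basis $[e,e]_j$ are symmetric as well; the second one is the cofactor matrix of $S$. Hence \eqref{bulk} holds by Lemma \ref{lem_alg}(ii). The form $\Theta$ is a constant non-zero vector times $[e,S]$, and the Hessian equals $\psi''(\sigma)\,\rd\sigma\otimes\rd\sigma+O(|\psi'|)$ for $r\geq-\frac14$.

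In every case, then, $\Theta$ is $\psi''(\sigma)$ times a nowhere vanishing form, up to an error $O(|\psi|+|\psi'|)$. The choice $\psi=0$ gives $(e_0,A_0)$. The choice $\delta_0=0$ and $\psi=\sigma^{k+3}$ gives (i). For (ii), take $\psi=\exp(1/\sigma)$ for $\sigma<0$ and $\psi=0$ for $\sigma\geq0$. Then $\Theta=0$ for $\sigma\geq0$, and $\Theta\neq0$ for small negative $\sigma$, where $\psi''$ dominates $\psi$ and $\psi'$. In all these examples $\Theta$ vanishes at $r=0$, so the pairs are admissible.
\end{proof}

\end{document}
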